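\documentclass[letterpaper]{article}
\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Achieving Proportionality in Expectation\\ and Average EFx in Every Outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Indivisible goods cannot always be divided proportionally. One remedy is to allow each agent a small shortfall, as in proportionality up to the maximin item (PROPm) and its strengthenings PROPavg and average-EFx (a-EFx). Another is to use a lottery and ask for proportionality in expectation. We show that the two can be combined with no loss in either. For any number of agents with monotone subadditive valuations, there is a lottery over complete allocations that gives every agent her full proportional share in expectation, and whose outcomes are all a-EFx, EF1, and $\frac12$-EFx. Neither the share nor the coefficient in a-EFx can be improved. We also compute, in polynomial time, a lottery that is proportional in expectation and whose outcomes are all PROPavg, and even arbitrarily close to a-EFx. For a fixed number of agents, we reach exact a-EFx in polynomial time.
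\end{abstract}

\section{Introduction}

A set $M$ of indivisible goods is to be divided among $n$ agents, where agent $i$ has value $v_i(S)$ for a set $S\subseteq M$. A basic fairness requirement, going back to Steinhaus~\cite{Ste48}, is \emph{proportionality}: each agent $i$ should receive a value of at least $v_i(M)/n$. An instance with a single good shows that this is too much to ask, and the literature has responded in two ways.

The first is to let an agent fall short by an amount that depends on the goods held by the others. Consider, in each of the other $n-1$ bundles, the item that agent $i$ values least. Baklanov, Garimidi, Gkatzelis, and Schoepflin~\cite{BGGS1} introduced PROPm, which allows a shortfall equal to the largest of these $n-1$ values. Their main theorem is that PROPm allocations exist for up to five additive agents. They later gave a polynomial-time algorithm for any number of additive agents~\cite{BGGS2}. Kobayashi and Mahara~\cite{KM} did the same for PROPavg, which allows only the average of the $n-1$ values. The still stronger notion a-EFx allows their sum divided by $n$. Its existence is left open in all three papers.

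The second response is to randomize. Handing all the goods to a uniformly random agent is proportional in expectation, but every outcome of this lottery is extremely unequal. One would like a lottery that is proportional in expectation and has only fair outcomes. Shuffling the bundles of a fair allocation does not achieve this, because a bundle that satisfies one agent may be worthless to another.

In this paper, we prove that there always is a lottery over a-EFx allocations that is proportional in expectation. This holds for any number of agents, and the valuations only need to be monotone and subadditive.

\section{Additional Related Work}

PROPm lies between PROP1, which is always achievable for additive valuations~\cite{CFS}, and PROPx, which is not~\cite{AMS}. The corresponding relaxations of envy-freeness are EF1, which is achievable for all monotone valuations~\cite{LMMS}, and EFx~\cite{CKMPSW}, which implies a-EFx. Complete EFx allocations exist for three additive agents~\cite{CGM}, and a recent preprint treats four~\cite{Four}. For subadditive valuations they need not exist~\cite{MS}, although $\frac12$-EFx allocations do~\cite{PR}. EFx can also be achieved by leaving some goods unallocated~\cite{CGH,CKMS}. Another relaxation is epistemic EFx~\cite{CGRSV}, which Akrami et al.~\cite{AFMMR} showed to be compatible with EF1 for additive valuations.

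Lotteries that are fair both in expectation and in every outcome are known as \emph{best-of-both-worlds} guarantees. For additive valuations, Aziz et al.~\cite{AFSV} combined envy-freeness in expectation with EF1, and Babaioff, Ezra, and Feige~\cite{BEF} combined proportionality in expectation with PROP1 and half of the maximin share. Babaioff and Frosh~\cite{BF} obtained stronger guarantees for two and three agents. For subadditive valuations, Feldman et al.~\cite{FMNP} gave a polynomial-time lottery over EF1 and $\frac12$-EFx allocations that is $\frac12$-envy-free in expectation. Kavitha et al.~\cite{KPVVY} guaranteed half of the proportional share in expectation using EFx allocations with fewer than $n$ unallocated goods. We know of no earlier work that combines proportionality in expectation with PROPm for every $n$, even for additive valuations.

\section{Our Results}

Our main result (Theorem~\ref{thm:main}) is that every instance with monotone subadditive valuations has a lottery over at most $n$ complete allocations that is proportional in expectation and whose outcomes are all a-EFx, EF1, and $\frac12$-EFx. For additive valuations the outcomes are also epistemic EFx. The same proof raises the guarantee of Kavitha et al.\ from half of the proportional share to all of it (Corollary~\ref{cor:charity}).

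Our second result (Theorem~\ref{thm:alg}) is algorithmic. Using value queries, we compute in polynomial time a lottery over PROPavg allocations that is proportional in expectation. The coefficient $1/(n-1)$ of PROPavg can be lowered to $1/((1-\epsilon)n)$ in time polynomial in $1/\epsilon$, with no error in the expected values. The optimal coefficient $1/n$ is reached in pseudo-polynomial time, and in polynomial time when $n$ is fixed.

The central step is a welfare bound (Lemma~\ref{lem:welfare}): for any positive weights, some partial EFx allocation has a weighted welfare of at least the weighted sum of the proportional shares. We complete this allocation without harming any agent, and the minimax theorem then supplies the lottery. The proofs use three known operations: exchanging a bundle for a minimal envied set~\cite{CKMS}, removing an item from a bundle in order to reassign it~\cite{CGH}, and eliminating envy cycles~\cite{LMMS}. The idea of maintaining EFx among $n-1$ agents while the remaining agent stands aside appears in~\cite{KM}.

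\section{Preliminaries}

Let $N=\{1,\dots,n\}$, with $n\geq 2$, and let $M$ be a set of $m$ items. Each valuation $v_i:2^M\to\mathbb{R}_{\geq0}$ has $v_i(\emptyset)=0$, is monotone, and is \emph{subadditive}: $v_i(S\cup T)\leq v_i(S)+v_i(T)$. We write $v_i(g)$ for $v_i(\{g\})$ and $S-g$ for $S\setminus\{g\}$. The parts of a partition may be empty. A \emph{partial allocation} $X=(X_1,\dots,X_n)$ consists of disjoint bundles, and its \emph{pool} is the set of unallocated items. It is \emph{complete}, or simply an \emph{allocation}, if its pool is empty. A lottery is \emph{proportional} if $\mathbb{E}[v_i(X_i)]\geq v_i(M)/n$ for every $i$.

Let $m_i(S)=\min_{g\in S}v_i(g)$, with $m_i(\emptyset)=0$, and let
\[
d_i(X)=\max_{k\neq i}m_i(X_k),\qquad \mu_i(X)=\sum_{k\neq i}m_i(X_k).
\]
An allocation is \emph{PROPm}, \emph{PROPavg}, or \emph{a-EFx} if every agent's shortfall $v_i(M)/n-v_i(X_i)$ is at most $d_i(X)$, $\mu_i(X)/(n-1)$, or $\mu_i(X)/n$, respectively. Each of these notions implies the previous one.

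A partial allocation is \emph{EFx} if $v_i(X_i)\geq v_i(X_k-g)$ for all $i,k$ and all $g\in X_k$. It is \emph{$\frac12$-EFx} if this holds with the right side halved. It is \emph{EF1} if, for all $i$ and all nonempty $X_k$, the inequality holds for some $g\in X_k$. An allocation is \emph{epistemic EFx} if, for each $i$, the items outside $X_i$ can be redistributed among the other agents so that the EFx inequalities of agent $i$ hold.

It is convenient to prove a property that is stronger than a-EFx. An allocation $X$ is \emph{residual EFx} (r-EFx) if, for every agent $i$, there is a set $E\subseteq N\setminus\{i\}$ such that:
\begin{itemize}
\item[(R1)] each set $X_k-g$, with $k\in E$ and $g\in X_k$, is worth at most $v_i(X_i)$ to her; and
\item[(R2)] $M\setminus\bigcup_{k\in E}X_k$ can be partitioned into $n-|E|$ sets, each worth at most $v_i(X_i)$ to her.
\end{itemize}

\paragraph{Scores.} Given weights $w_1,\dots,w_n>0$, the \emph{score} of a set $S$ for agent $i$ is
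\[
s_i(S)=w_i\bigl(n\,v_i(S)-v_i(M)\bigr).
\]
The score of agent $i$ in $X$ is $s_i(X_i)$, and the \emph{total score} of $X$ is $\sum_i s_i(X_i)$. Scores are monotone, and subadditivity gives
\begin{equation}\label{eq:partition}
\sum_{k=1}^n s_i(Z_k)\geq0\qquad\text{for every agent $i$ and every partition $(Z_1,\dots,Z_n)$ of $M$.}
\end{equation}
Let $c_i(X)$ be the maximum of $s_i(X_k-g)$ over all $k\in N$ and $g\in X_k$, including $k=i$. It is $-\infty$ if all bundles are empty. Reassigning or shrinking bundles never increases $c_i$.

\paragraph{Tolerances.} A \emph{tolerance} is a nondecreasing function $f:\mathbb{R}\to\mathbb{R}$ with $f(z)\geq z$. A partial allocation is \emph{EFx with tolerance $f$} if $c_i(X)\leq f(s_i(X_i))$ for every $i$. We define \emph{r-EFx with tolerance $f$} by requiring the sets in (R1) and (R2) to have score at most $f(s_i(X_i))$ for agent $i$. When $f$ is the identity, these notions are EFx and r-EFx, whatever the weights. Other tolerances are needed only in Section~\ref{sec:alg}.

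\section{Initial Observations}\label{sec:obs}

We begin with the limits on what can be achieved. With identical additive valuations the agents' values sum to at most $v_i(M)$, so no lottery gives everyone more than her proportional share. If there are $n-1$ items of value $1$, then some agent receives nothing. Her shortfall is $(n-1)/n$, while $\mu_i(X)\leq n-1$ and $d_i(X)\leq1$. Hence the allowed shortfalls $\frac1n\mu_i(X)$ and $\frac{n-1}{n}d_i(X)$ have the smallest possible coefficients.

A lottery over r-EFx allocations also cannot always be envy-free in expectation. The following example is in the spirit of the two-agent impossibility results of~\cite{FMNP}. There are three items $a,b,c$, and
\[
v_1(b)=v_1(c)=4,\quad v_1(a)=v_1(\{a,b\})=v_1(\{a,c\})=5,\quad v_1(\{b,c\})=8,\quad v_1(M)=9.
\]
The valuation $v_2$ is obtained by exchanging $a$ and $b$. An agent with value at most $4$ cannot satisfy (R2) with $E=\emptyset$, so the only r-EFx allocations are $(\{a\},\{b,c\})$ and $(\{a,c\},\{b\})$. In both, $v_1(X_1)+v_2(X_2)=10$ and $v_1(X_2)+v_2(X_1)=12$. Thus some agent is envious in expectation.

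We now verify the consequences of r-EFx.

\begin{observation}\label{obs:aefx}
If $X$ is r-EFx with tolerance $f$, then $f(s_i(X_i))\geq-w_i\mu_i(X)$ for every $i$. In particular, r-EFx implies a-EFx.
\end{observation}
\begin{proof}
Let $\theta=f(s_i(X_i))$. For $k\in E$, removing the least valued item of $X_k$ and using subadditivity gives $s_i(X_k)\leq\theta+nw_im_i(X_k)$. This also holds if $X_k$ is empty. These bundles and the sets in (R2) partition $M$ into $n$ parts, so \eqref{eq:partition} gives $0\leq n\theta+nw_i\mu_i(X)$. When $f$ is the identity, this says $n\,v_i(X_i)+\mu_i(X)\geq v_i(M)$.
\end{proof}

\begin{observation}\label{obs:eefx}
For additive valuations, r-EFx implies epistemic EFx.
\end{observation}
\begin{proof}
Fix $i$ and let $r=n-|E|-1$. If $r=0$, no redistribution is needed. Otherwise, by (R2), the items outside $X_i\cup\bigcup_{k\in E}X_k$ are worth at most $r\,v_i(X_i)$ to her. Distribute them into $r$ sets in nonincreasing order of her value, always adding to a set of least value. After the removal of any item, each set is worth no more than the least valuable of the $r$ sets, and hence at most $v_i(X_i)$. Leave the bundles of the agents in $E$ unchanged.
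\end{proof}

The next lemma describes an attempt to find a bundle of score above a target $t$ for an agent who holds nothing. When the attempt fails, it produces a partition of $M$ to which \eqref{eq:partition} can be applied.

\begin{lemma}\label{lem:attempt}
Let $f$ be a tolerance, $j\in N$, and $t\in\mathbb{R}$. Let $Y$ be a partial allocation with $Y_j=\emptyset$ and $c_k(Y)\leq f(s_k(Y_k))$ for all $k\neq j$. Then there is a partial allocation $Z$ such that:
\begin{itemize}
\item[(a)] $c_k(Z)\leq f(s_k(Z_k))$ for all $k\neq j$, and $c_j(Z)\leq\max\{c_j(Y),t\}$;
\item[(b)] for each $k\neq j$, either $Z_k=Y_k$, or both $s_k(Z_k)>f(s_k(Y_k))$ and $s_j(Z_k)\leq t$;
\item[(c)] either $s_j(Z_j)>t$ (\emph{success}), or $s_j(Z_j)\leq t$ and $Z$ is complete (\emph{failure}).
\end{itemize}
\end{lemma}
\begin{proof}
Start with $Z=Y$. Say that $j$ \emph{wants} a set $S$ if $s_j(S)>t$, and that $k\neq j$ wants $S$ if $s_k(S)>f(s_k(Z_k))$. Repeat the following step. If nobody wants the pool, give it to $j$ and stop. Otherwise, let $S$ be an inclusion-minimal subset of the pool that somebody wants. If $j$ wants $S$, give it to her and stop. If she does not, give $S$ to an agent who wants it and return that agent's old bundle to the pool.

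Every exchange increases the score of the exchanging agent, so the process stops. Properties (b) and (c) hold by construction. When a set is handed out, nobody wants any of its proper subsets, and the thresholds $f(s_k(Z_k))$ never decrease afterwards. This proves (a).
\end{proof}

As a first application, we show that a partial EFx allocation can be turned into a complete r-EFx allocation at no cost to any agent.

\begin{lemma}\label{lem:complete}
If a partial allocation $X$ is EFx with tolerance $f$, then there is a complete allocation $X^*$ that is r-EFx with tolerance $f$ and has $v_i(X_i^*)\geq v_i(X_i)$ for every $i$. If $f$ is the identity, then $X^*$ is also EF1 and $\frac12$-EFx.
\end{lemma}
\begin{proof}
We first update $X$ by the following two rules, for as long as either changes it.
\begin{itemize}
\item If some subset $S$ of the pool has $s_i(S)>f(s_i(X_i))$ for some $i$, choose an inclusion-minimal such set, and let such an agent exchange her bundle for it.
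\item For each $j$, try Lemma~\ref{lem:attempt} with $t=f(s_j(X_j))$, where $Y$ is $X$ with the bundle of $j$ returned to the pool. If one of these attempts succeeds, replace $X$ by its output. Failed attempts leave $X$ unchanged.
\end{itemize}
Both rules preserve EFx with tolerance $f$, the first by minimality and the second by (a). Each update raises some agent's score from a value $z$ to more than $f(z)$ and lowers no score, so the updates end. From now on, $X$ denotes the resulting partial allocation.

Next, allocate the pool by envy-cycle elimination~\cite{LMMS}: if some agent is envied by nobody, add a pool item to her bundle, and otherwise rotate the bundles along a cycle of envy. This ends after polynomially many steps with a complete allocation $X^*$, and no agent's value ever decreases.

Fix an agent $i$, and let $Z$ be the complete allocation produced by her failed attempt at $X$. Follow each bundle $X_k$ through the envy-cycle elimination. Let $K$ consist of the indices $k\neq i$ for which $Z_k=X_k$, this bundle never receives an item, and its final owner is not $i$. Let $E$ be the set of final owners of these bundles. Then (R1) holds with tolerance $f$, since $c_i(X)\leq f(s_i(X_i))\leq f(s_i(X_i^*))$.

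The $n-|E|$ sets $Z_k$ with $k\notin K$ partition the remaining items. If $k=i$ or $Z_k\neq X_k$, then $s_i(Z_k)\leq f(s_i(X_i))$ by (b) and (c). For any other $k\notin K$, the bundle $Z_k=X_k$ either was unenvied when it first received an item, or ends up with agent $i$. In both cases $s_i(Z_k)\leq s_i(X_i^*)$. This proves (R2) with tolerance $f$.

Finally, let $f$ be the identity. Bundles that received no item still satisfy all the EFx inequalities. For any other bundle $X_k^*$, let $g$ be the last item added. Every agent $i$ has $v_i(X_k^*-g)\leq v_i(X_i^*)$, because the bundle was unenvied at that time. Also $v_i(g)\leq v_i(X_i^*)$, because the first rule did not apply to $X$. Hence $X^*$ is EF1, and $v_i(X_k^*)\leq2v_i(X_i^*)$ gives $\frac12$-EFx.
\end{proof}

Our last observation is the standard reduction from lotteries to weighted welfare.

\begin{observation}\label{obs:minimax}
Let $\mathcal{X}$ be a set of partial allocations. Suppose that, for all positive weights, some member of $\mathcal{X}$ has nonnegative total score. Then there is a proportional lottery over at most $n$ members of $\mathcal{X}$.
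\end{observation}
\begin{proof}
Since $\mathcal{X}$ is finite, continuity gives $\max_{X\in\mathcal{X}}\sum_iw_i(n\,v_i(X_i)-v_i(M))\geq0$ for all nonnegative weights as well. The minimax theorem yields a proportional lottery. Its vector of expected values lies in the convex hull $Q\subseteq\mathbb{R}^n$ of the vectors $(v_i(X_i))_{i\in N}$, $X\in\mathcal{X}$. Move this vector in the direction $(1,\dots,1)$ as far as possible within $Q$. It then lies in a face of dimension at most $n-1$, so by Carath\'eodory's theorem it is a convex combination of at most $n$ vertices.
\end{proof}

\section{Proportional Lotteries for Any Number of Agents}\label{sec:main}

In this section we prove the main result. After Lemma~\ref{lem:complete} and Observation~\ref{obs:minimax}, what remains is to find a partial EFx allocation with nonnegative total score.

\begin{theorem}\label{thm:main}
In every instance with $n$ agents and monotone subadditive valuations, there is a proportional lottery over at most $n$ complete allocations, each of which is r-EFx, EF1, and $\frac12$-EFx. In particular, each of them is a-EFx, PROPavg, and PROPm. If the valuations are additive, each of them is also epistemic EFx.
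\end{theorem}

The plan is to find one agent $j$ and a partition of $M$ whose $\ell$-th part has, for $j$, a score no larger than the score of agent $\ell$. Inequality~\eqref{eq:partition} for this one agent then bounds the total score.

\begin{lemma}\label{lem:welfare}
For all positive weights, there is a partial EFx allocation $X$ with nonnegative total score, that is, with
\[
\sum_{i\in N}w_iv_i(X_i)\geq\frac1n\sum_{i\in N}w_iv_i(M).
\]
\end{lemma}
\begin{proof}
The empty partial allocation is EFx. Among all partial EFx allocations, choose $X$ by the following criteria, in order:
\begin{enumerate}
\item maximize $\tau=\min_i s_i(X_i)$;
\item minimize the number of agents with score $\tau$;
\item minimize the number of allocated items;
\item maximize the total score.
\end{enumerate}
Call agent $i$ a \emph{trimmer} if $c_i(X)>\tau$. Each agent points to at most one agent, as follows.
\begin{itemize}
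\item A trimmer $i$ chooses $k$ and $g_i\in X_k$ with $s_i(X_k-g_i)=c_i(X)$, and points to $k$. She may point to herself.
\item Any other agent $i$ points to some $k$ with $s_i(X_k)>s_k(X_k)$, if there is one.
\end{itemize}
Whenever $i$ points to $k$, we have
\begin{equation}\label{eq:pointer}
s_i(X_k)>\tau\qquad\text{and}\qquad s_i(X_k)\geq c_i(X).
\end{equation}
For a trimmer, this remains true with $X_k-g_i$ in place of $X_k$.

\emph{The pointers contain no cycle.} Suppose they do, counting a loop as a cycle. \emph{Rotate} the cycle: each of its agents takes the bundle of the agent she points to, and each trimmer $i$ on it returns $g_i$ to the pool. By \eqref{eq:pointer}, the result is EFx and every agent on the cycle has a score above $\tau$. It is therefore at least as good as $X$ in the first two criteria. If the cycle contains a trimmer, fewer items are allocated. If it does not, the same items are allocated and the total score increases. Either case contradicts the choice of $X$.

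\emph{Freeing an agent.} Start from an agent $i_0$ with score $\tau$ and follow the pointers. We obtain a path $i_0,i_1,\dots,i_r=j$, possibly with $r=0$, where $j$ points to nobody. Thus
\begin{equation}\label{eq:last}
c_j(X)\leq\tau\qquad\text{and}\qquad s_j(X_\ell)\leq s_\ell(X_\ell)\quad\text{for all }\ell\in N.
\end{equation}
\emph{Shift} along the path: return $X_{i_0}$ to the pool, give $X_{i_{a+1}}$ to $i_a$ for $0\leq a<r$, and leave $j$ with nothing. Call the result $Y$. By \eqref{eq:pointer}, we may apply Lemma~\ref{lem:attempt} to $Y$ and $j$, with the identity as tolerance and $t=\tau$. Let $Z$ be its output.

Suppose the attempt succeeds. Then $Z$ is EFx, by (a) and \eqref{eq:last}. All agents on the path, including $i_0$, have scores above $\tau$, and no other agent is worse off than in $X$. This improves on $X$ in the first or second criterion, a contradiction.

\emph{Bounding the total score.} The attempt therefore fails, and $Z$ is complete. We relabel its bundles. Let $B_{i_0}=Z_j$, and for $\ell\neq i_0$ let $B_\ell$ be the bundle in $Z$ of the agent who was assigned $X_\ell$ in $Y$. By (b) and (c),
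\begin{equation}\label{eq:relabel}
B_\ell=X_\ell\quad\text{or}\quad s_j(B_\ell)\leq t\qquad\text{for every }\ell\in N.
\end{equation}
In both cases $s_j(B_\ell)\leq s_\ell(X_\ell)$: in the first by \eqref{eq:last}, and in the second because $t=\tau$ is the minimum score. Since $(B_1,\dots,B_n)$ partitions $M$, inequality \eqref{eq:partition} gives
\[
\sum_{\ell\in N}s_\ell(X_\ell)\geq\sum_{\ell\in N}s_j(B_\ell)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{X}$ be the set of complete allocations that are r-EFx, EF1, and $\frac12$-EFx. This set does not depend on the weights. By Lemmas~\ref{lem:welfare} and~\ref{lem:complete}, for all positive weights it has a member with nonnegative total score. Observation~\ref{obs:minimax} gives the lottery, and Observations~\ref{obs:aefx} and~\ref{obs:eefx} give the remaining properties.
\end{proof}

\section{Proportional Lotteries in Polynomial Time}\label{sec:alg}

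The improvements used in Section~\ref{sec:main} can be very small, so following them may take exponential time. In this section we use a tolerance to force larger improvements, while keeping proportionality in expectation exact. We assume that the valuations are integer-valued and given by value queries, and that $V\geq2$ is an integer with $v_i(M)\leq V$ for all $i$.

\begin{theorem}\label{thm:alg}
Let $\epsilon=1/q$ for an integer $q\geq2$. For monotone subadditive valuations, we can compute, in time polynomial in $n$, $m$, $\log V$, and $1/\epsilon$, a proportional lottery over complete allocations $X$ that all satisfy
\begin{equation}\label{eq:guarantee}
v_i(X_i)+\min\left\{\frac{n-1}{n}\,d_i(X),\ \frac{\mu_i(X)}{(1-\epsilon)n}\right\}\geq\frac{v_i(M)}{n}\qquad\text{for every }i\in N.
\end{equation}
For $\epsilon=1/n$, these allocations are PROPavg. A proportional lottery over a-EFx allocations can be computed in time polynomial in $n$, $m$, and $V$, and also, for fixed $n$, in time polynomial in $m$ and $\log V$.
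\end{theorem}

Fix positive integer weights. All scores are then integers in $[-U,U]$, where $U=nV\max_iw_i$. Let $\Gamma$ be a finite set of integers in $[-U,U]$ that contains $0$, to be chosen later. Let $h(z)$ be the distance from $z$ to $\Gamma$, and define
\[
f_a(z)=z+a\,h(z)\qquad\text{for }0<a<1.
\]
Since $h$ is $1$-Lipschitz, $f_a$ is a strictly increasing tolerance. It fixes every point of $\Gamma$. Set $\eta=\epsilon/(4n+4)$.

\begin{observation}\label{obs:steps}
A sequence of integers in $[-U,U]$ with $z_{r+1}>f_\eta(z_r)$ for all $r$ has at most $L=O(|\Gamma|\,\eta^{-1}\log U)$ terms.
\end{observation}
\begin{proof}
At most $|\Gamma|$ terms belong to $\Gamma$. Group the others by a nearest point $\gamma\in\Gamma$ and by the side of $\gamma$ on which they lie. In a group to the left of $\gamma$, each successive distance to $\gamma$ is at most $1-\eta$ times the previous one. In a group to the right, it is at least $1+\eta$ times the previous one. All these distances lie in $[1,U]$.
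\end{proof}

\begin{lemma}\label{lem:fast}
In time polynomial in $n$, $m$, $|\Gamma|$, $\log U$, and $1/\epsilon$, we can compute a partial allocation that is EFx with tolerance $f_\epsilon$ and has nonnegative total score.
\end{lemma}
\begin{proof}
The algorithm starts with the empty partial allocation $X$ and works in phases. At the start of a phase it sets $\tau=\min_i s_i(X_i)$ and
\[
\delta=\eta h(\tau),\qquad t=\tau+\delta,\qquad H=\tau+n\delta,\qquad F=f_\eta(H),\qquad f(z)=f_\eta(\max\{z,H\}).
\]
These stay fixed during the phase. The function $f$ is a tolerance, and $f(z)\geq F\geq t$ for all $z$. An agent is \emph{poor} if her score is at most $t$. The phase ends when nobody is poor.

We maintain the invariant that $X$ is EFx with tolerance $f$ and that all agents have scores at least $\tau$. Starting a new phase preserves it: $\tau$ increases, hence so does $H=f_{n\eta}(\tau)$, and no value of $f$ decreases. We also have
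\begin{equation}\label{eq:compare}
f(z)\leq f_\epsilon(z)\qquad\text{for all }z\geq\tau-n\delta.
\end{equation}
This is clear for $z\geq H$. For smaller $z$ we have $f(z)=F$. Since $n\eta\leq1/2$, the Lipschitz property gives $h(H)\leq2h(\tau)$ and $h(\tau-n\delta)\geq h(\tau)/2$. Hence
\[
F\leq\tau+(n+2)\delta=\tau-n\delta+\epsilon h(\tau)/2\leq f_\epsilon(\tau-n\delta),
\]
which proves \eqref{eq:compare}.

\emph{One step.} If the total score of $X$ is nonnegative, output $X$. This is correct by \eqref{eq:compare}. Otherwise, call $i$ a trimmer if $c_i(X)>F$. By the invariant, every trimmer has a score above $H$. Define
\[
\rho_k=\begin{cases}t&\text{if $k$ is a trimmer,}\\ s_k(X_k)&\text{otherwise.}\end{cases}
\]
Trimmers choose their pointers as in Lemma~\ref{lem:welfare}. Any other agent $i$ points to some $k$ with $s_i(X_k)>\rho_k$, if there is one.

Suppose $i$ points to $k$ and takes $X_k$, or possibly $X_k-g_i$ if she is a trimmer. Then her new score $z$ satisfies $z\geq\tau$ and $c_i(X)\leq f(z)$, and she is poor only if $k$ was poor. For a trimmer, this follows from $z\geq c_i(X)>F$. For any other agent, it follows from $z>\rho_k$ and $c_i(X)\leq F$.

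If the pointers contain a cycle, rotate it as in Lemma~\ref{lem:welfare}. This preserves the invariant and does not increase the number of poor agents.

If there is no cycle, follow the pointers from a poor agent $i_0$ to an agent $j$ who points to nobody, and shift along this path to obtain $Y$. The released bundle belonged to a poor agent, so $Y$ has fewer poor agents in $N\setminus\{j\}$ than $X$ has in $N$. Apply Lemma~\ref{lem:attempt} to $Y$ and $j$, with tolerance $f$ and target $t$. Its output $Z$ is EFx with tolerance $f$, since (a) gives $c_j(Z)\leq F$. If the attempt succeeds, replace $X$ by $Z$. This preserves the invariant and decreases the number of poor agents. If the attempt fails, output $Z$.

\emph{Correctness after a failure.} Relabel the bundles of $Z$ as $B_1,\dots,B_n$, so that $B_{i_0}=Z_j$ and \eqref{eq:relabel} holds. Since $j$ points to nobody, $s_j(B_\ell)\leq\max\{\rho_\ell,t\}$ for all $\ell$. Let
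\[
e_\ell=s_\ell(X_\ell)+\delta-s_j(B_\ell).
\]
If $\ell$ is not a trimmer, then $e_\ell\geq0$. If $\ell$ is a trimmer, then $e_\ell>H+\delta-t=n\delta$. The total score of $X$ is negative, so \eqref{eq:partition} gives $\sum_\ell e_\ell<n\delta$. It follows that there are no trimmers and that $e_{i_0}<n\delta$.

The last inequality gives $s_j(Z_j)>\tau-n\delta$. All other agents have scores at least $\tau$ in $Z$. By \eqref{eq:compare}, $Z$ is therefore EFx with tolerance $f_\epsilon$.

To bound its total score, consider an agent $k\neq j$, and let $X_\ell$ be the bundle assigned to her in $Y$. If $Z_k=X_\ell$, then $s_k(Z_k)\geq s_\ell(X_\ell)\geq s_j(Z_k)$, because there are no trimmers and $j$ points to nobody. Otherwise, (b) gives $s_k(Z_k)>F\geq t\geq s_j(Z_k)$. Thus $\sum_k s_k(Z_k)\geq\sum_k s_j(Z_k)\geq0$.

\emph{Running time.} Each phase raises the minimum score from $\tau$ to more than $t=f_\eta(\tau)$, so there are at most $L$ phases. A phase has at most $n$ successful attempts. Within a phase, at most $m$ rotations involve a trimmer before the next attempt, because each of them releases an item. Any other rotation keeps the bundles intact and passes some bundle to an agent with a strictly higher score for it. There are at most $n^2$ such rotations in a row. Finally, $f\geq f_\eta$, so each attempt makes at most $nL$ exchanges. By monotonicity, a minimal wanted set is found by one pass of deletions through the pool, using $O(nm)$ queries.
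\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first find one allocation for given positive integer weights. Take
\[
\Gamma=\{0\}\cup\{-(n-1)w_iv_i(g): i\in N,\ g\in M\}.
\]
Apply Lemma~\ref{lem:fast}, and then Lemma~\ref{lem:complete} with tolerance $f_\epsilon$. Since $f_\epsilon\geq f_\eta$, the latter makes at most $nL$ updates, and each of its attempts makes at most $nL$ exchanges. In polynomial time we thus obtain a complete allocation $X$ that has nonnegative total score and is r-EFx with tolerance $f_\epsilon$.

Let $z=s_i(X_i)$. Observation~\ref{obs:aefx} gives $f_\epsilon(z)\geq-w_i\mu_i(X)$. As $f_\epsilon$ is strictly increasing and fixes $\Gamma$,
\begin{equation}\label{eq:grid}
z\geq\gamma\qquad\text{for every }\gamma\in\Gamma\text{ with }\gamma\leq-w_i\mu_i(X).
\end{equation}
The choice $\gamma=-(n-1)w_id_i(X)$ gives the first bound in \eqref{eq:guarantee}. The second is trivial if $z\geq0$. If $z<0$, then $h(z)\leq-z$, so $(1-\epsilon)z\geq f_\epsilon(z)\geq-w_i\mu_i(X)$, as required.

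We obtain the lottery by the usual ellipsoid argument~\cite{GLS,CV}. Let $\mathcal{X}$ be the set of complete allocations satisfying \eqref{eq:guarantee}, and consider the following system in the variables $w_i$:
\[
w_i\geq1\quad(i\in N),\qquad \sum_{i\in N}w_i\bigl(n\,v_i(X_i)-v_i(M)\bigr)\leq-1\quad(X\in\mathcal{X}).
\]
Its coefficients have $O(\log(nV))$ bits. Given a rational point with all $w_i\geq1$, we scale it to integers and run the procedure above, which returns a violated constraint. With this separation oracle, the ellipsoid method finds in polynomial time a subset $\mathcal{X}'\subseteq\mathcal{X}$ of polynomial size for which the system is already infeasible. No positive weights give every member of $\mathcal{X}'$ a negative total score, since a large multiple of such weights would be feasible. By Observation~\ref{obs:minimax}, there is a proportional lottery over $\mathcal{X}'$, and linear programming finds one.

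It remains to obtain exact a-EFx. For the pseudo-polynomial bound, take $\epsilon=1/(V+1)$. The integer $D=v_i(M)-n\,v_i(X_i)\leq V$ then satisfies $D-\mu_i(X)\leq\epsilon D<1$, so $D\leq\mu_i(X)$. For fixed $n$, take $\epsilon=1/2$ and let $\Gamma$ consist of the numbers $-w_i\sum_{g\in G}v_i(g)$, for $i\in N$ and $G\subseteq M$ with $|G|\leq n-1$. There are at most $n(m+1)^{n-1}$ of them, and they include $0$ and $-w_i\mu_i(X)$. Hence \eqref{eq:grid} gives a-EFx, and the ellipsoid argument applies with $\mathcal{X}$ the set of a-EFx allocations.
\end{proof}

\section{Extensions and EFx with Charity}

The outcomes in Theorem~\ref{thm:main} cannot always be EFx, because complete EFx allocations need not exist for subadditive valuations~\cite{MS}. They can be EFx if a few items may stay unallocated, and the agents still receive their full shares of $v_i(M)$ in expectation.

\begin{corollary}\label{cor:charity}
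For monotone subadditive valuations, there is a proportional lottery over at most $n$ partial EFx allocations, in each of which the pool has fewer than $n$ items and is envied by nobody.
\end{corollary}
\begin{proof}
For monotone valuations, the algorithm of Chaudhury et al.~\cite{CKMS} turns any partial EFx allocation into a partial EFx allocation whose pool is unenvied and has fewer than $n$ items, without decreasing any agent's value. Apply it to the partial allocation of Lemma~\ref{lem:welfare}, and use Observation~\ref{obs:minimax}.
\end{proof}

With equal weights, Lemmas~\ref{lem:welfare} and~\ref{lem:complete} give a complete EF1 allocation with welfare at least $\frac1n\sum_iv_i(M)$. Identical additive valuations show that this is optimal. It is twice the bound that Barman, Bhaskar, and Shah~\cite{BBS} obtained for subadditive valuations, although their allocation is found in polynomial time.

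The argument also extends to arbitrary monotone valuations. Let $p_i$ be the minimum of $\frac1n\sum_kv_i(Z_k)$ over all partitions of $M$ into $n$ parts, which is $v_i(M)/n$ in the subadditive case. The scores $s_i(S)=nw_i(v_i(S)-p_i)$ satisfy \eqref{eq:partition} by definition. Apart from \eqref{eq:partition}, the proof of Theorem~\ref{thm:main} uses subadditivity only to deduce a-EFx and $\frac12$-EFx. Hence every monotone instance has a lottery over complete r-EFx and EF1 allocations with $\mathbb{E}[v_i(X_i)]\geq p_i$ for all $i$.

\section{Conclusion}

For any number of subadditive agents, the shortfall allowed by PROPm can be reduced to the optimal amount $\mu_i(X)/n$ in every outcome while being eliminated in expectation. We leave two questions open. The first is whether exact a-EFx can be reached in polynomial time when $n$ is part of the input; our polynomial-time algorithm loses a factor $1/(1-\epsilon)$ in the shortfall, and it does not guarantee EF1. The second is whether a lottery over a-EFx allocations can always be envy-free in expectation. The example in Section~\ref{sec:obs} rules this out for r-EFx, but it is not additive and does not settle the question for a-EFx.

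\end{document}
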